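\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OS}{\mathrm{OS}}

\begin{document}
\title{\textbf{Orlik--Solomon algebras determine matroids of rank three up to twisting and duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Falk posed the problem of classifying the Orlik--Solomon algebras of matroids up to isomorphism. We solve it in rank three. Two simple matroids of rank three have isomorphic Orlik--Solomon $\C$-algebras if and only if they are related by Whitney twists, a variant of these modelled on the quadratic Cremona transformation, and duality of finite projective planes. In arbitrary rank, we prove that a matroid satisfying an explicit connectivity condition is determined by its Orlik--Solomon algebra among all simple matroids, the only exceptions being the projective planes that are not self-dual. As an application, we determine exactly when the fundamental groups of two arrangement complements have isomorphic Malcev completions.

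\noindent{\bf Keywords:} matroid; Orlik--Solomon algebra; Whitney twist; Cremona transformation\\
\noindent{\bf AMS subject classifications:} 05B35; 52C35; 16W50

\section{Introduction}

All matroids are finite, and our terminology follows \cite{Oxley}. Let $\M$ be a simple matroid on $E$. Its elements are \emph{points}, its flats of rank two are \emph{lines}, and a line is \emph{long} if it has at least three points. We write $pq$ for the line through $p$ and $q$. If $\M$ has rank at least three, its \emph{truncation} is the matroid of rank three with the same lines. A family of sets \emph{connects} a set $S$ if, whenever $S$ is split into two nonempty parts, some member of the family meets both.

Let $\mathcal E$ be the exterior algebra of $\C^E$, with generators $e_i$ and monomials $e_S$. Let $\partial$ be the graded derivation with $\partial e_i=1$, and let $\Im(\M)$ be the ideal generated by the elements $\partial e_C$, where $C$ is a circuit.

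\begin{definition}
The \emph{Orlik--Solomon algebra} of $\M$ is $\OS(\M)=\mathcal E/\Im(\M)$.
\end{definition}

For the matroid of a complex hyperplane arrangement, this is the cohomology ring of the complement \cite{OS}. Falk singled out the following as the main problem about these algebras.

\begin{problem}[\cite{Falk2001}]\label{prob}
Classify Orlik--Solomon algebras up to isomorphism.
\end{problem}

Nonisomorphic matroids with isomorphic algebras were found by Rose and Terao \cite[Example 3.77]{OT} and by Falk \cite{Falk1993}. They are explained by parallel connection and truncation \cite{EF,Falk2001,LLM}. In the other direction, Luo, Wu and Lai \cite{LWL}, extending \cite{Falk1997,CF}, proved that in rank three the algebra determines the number of lines of each size, and hence the Tutte polynomial. Marco Buzun\'ariz \cite{Marco} gave a method for proving that particular matroids of rank three are determined by their algebras. General reconstruction theorems in rank three start from finer data, such as the homeomorphism type of the complement \cite{JY} or the Bergman fan with its lattice \cite{SW}.

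To state the classification we need three notions. A \emph{hypergraph} on $E$ is an indexed family of subsets of size at least two, called edges. Suppose that $E=A\sqcup\{u,v\}\sqcup B$ and that every edge lies in $A\cup\{u,v\}$, lies in $B\cup\{u,v\}$, or contains $\{u,v\}$. The \emph{twist} of $A$ interchanges $u$ and $v$ in all edges contained in $A\cup\{u,v\}$.

A \emph{frame} of $\M$ consists of six distinct points $(b_1,b_2,b_3;y_1,y_2,y_3)$ such that $b_1,b_2,b_3$ are not collinear, $y_h\in b_kb_l$ whenever $\{h,k,l\}=\{1,2,3\}$, and $\{y_1,y_2,y_3\}$ is a line. This three-point line is the \emph{rim}, and the lines $b_kb_l$ are the \emph{sides}. Let $\Phi$ be a family of frames, possibly empty, in which no rim is a side. The edges of the hypergraph $H(\M,\Phi)$ are the long lines that are not rims in $\Phi$, together with the nine pairs $\{b_k,b_l\}$ and $\{y_h,b_k\}$, $h\ne k$, of each frame.

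\begin{definition}
Simple matroids $\M$ and $\N$ of rank three are \emph{twist equivalent} if they have such families $\Phi$ and $\Phi'$, indexed by the same set, with the following property. A sequence of twists and a relabelling of the points turn $H(\M,\Phi)$ into $H(\N,\Phi')$, and in corresponding frames
\[
\{b_k,b_l\}\mapsto\{b'_k,b'_l\},\qquad \{y_h,b_k\}\mapsto\{y'_h,b'_l\}\qquad(\{h,k,l\}=\{1,2,3\}).
\]
\end{definition}

Thus a rim may be erased while twisting, provided that all three sides of its frame end up reversed.

Finally, a set $T\subseteq E$ is an \emph{isolated plane} if $\M|T$ is a projective plane and no two points of $T$ are joined by a chain of long lines not contained in $T$. To \emph{dualize} $T$ is to replace $\M|T$ by a copy of the dual plane on the same set, keeping all other long lines.

\begin{theorem}\label{thm:main}
Let $\M$ and $\N$ be simple matroids of rank three. Then $\OS(\M)\cong\OS(\N)$ as $\C$-algebras if and only if $\N$ is twist equivalent to a matroid obtained from $\M$ by dualizing isolated planes.
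\end{theorem}

Our second theorem concerns arbitrary rank. Call a simple matroid $\M$ of rank at least three \emph{tight} if the following hold.
\begin{enumerate}
\item[(T1)] For every point $i$, the circuits that do not span $i$ connect $E-i$.
\item[(T2)] For every line $Y$ and every $i\in Y$, the long lines, together with the circuits of $\M/i$ that do not span $Y-i$, connect $E\setminus Y$.
\end{enumerate}
In rank three, these say that the long lines missing $i$ connect $E-i$, and that the long lines connect $E\setminus Y$.

\begin{theorem}\label{thm:tight}
Let $\N$ be a tight matroid of any rank, and let $\M$ be any simple matroid with $\OS(\M)\cong\OS(\N)$. Then $\M\cong\N$, or $\M$ and $\N$ are dual projective planes.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} solves Problem~\ref{prob} in rank three. Theorem~\ref{thm:tight} is a reconstruction theorem of the kind sought in \cite[Section 3]{Falk2001}, with a different connectivity hypothesis.
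\end{remark}

Section 2 analyses the isomorphisms between Orlik--Solomon algebras. Sections 3 and 4 prove the two theorems and give their corollaries.

\section{Preliminary lemmas}

For $S\subseteq E$, let $L_S$ be the span of the \emph{roots} $e_p-e_q$ with $p\neq q$ in $S$, and put $V=L_E$. We identify $V^*$ with the functions on $E$ modulo constants. Write $x_S$ for the indicator function of $S$, and $\iota_a$ for contraction by a function $a$. The only linear relation among the $x_i$ in $V^*$ is $\sum x_i=0$. If a subspace is spanned by roots, so is its intersection with any $L_S$.

For a loopless matroid $\M$, put
\[
J=J(\M)=\operatorname{span}\{\partial e_S: S\text{ dependent}\}=\Im(\M)\cap\Lambda V .
\]
We use the following standard facts \cite{OT,LWL}. The ideal $J$ generates $\Im(\M)$, and a nonempty set $S$ is dependent exactly when $\partial e_S\in J$. Also $J\cap\Lambda L_S=J(\M|S)$, and $\iota_{x_i}J=J(\M/i)$ if $i$ is parallel to no other element. If $\M$ is simple, then
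\[
J_2=\bigoplus_{X\text{ long}}\Lambda^2L_X ,
\]
and we denote the projections by $\pi_X$. In rank three, $J=J_2\oplus\Lambda^{\geq3}V$. Primes will refer to a second matroid $\N$ on $E'$.

\begin{lemma}[compare \cite{LLM}]\label{lem:linear}
For nonempty simple matroids, $\OS(\M)\cong\OS(\N)$ if and only if some linear isomorphism $V\to V'$ carries $J$ to $J'$.
\end{lemma}

\begin{proof}
Sufficiency is clear. By \cite{BZ}, isomorphic connected graded algebras that are finitely generated in degree one are isomorphic as graded algebras. So suppose that $g:\C^E\to\C^{E'}$ carries $\Im(\M)$ to $\Im(\N)$. Put $\varphi=x'_{E'}\circ g$ and $\psi=x_E$. Both $\iota_\varphi$ and $\iota_\psi=\partial$ preserve $\Im(\M)$. Choose $v$ with $\varphi(v)=1$ and $\psi(v)\ne0$. The invertible map $f(w)=w+(\psi-\varphi)(w)v$ acts on $\mathcal E$ as $1+v\wedge\iota_{\psi-\varphi}$, so it preserves $\Im(\M)$. Since $\varphi\circ f=\psi$, the map $gf$ carries $V$ to $V'$.
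\end{proof}

A \emph{component} is a positive-dimensional irreducible component of the resonance variety
\[
\{0\}\cup\{\lambda\in V:0\neq\lambda\wedge\mu\in J_2\text{ for some }\mu\}.
\]
The next lemma holds for all simple matroids; see also \cite[Section 2]{LWL}.

\begin{lemma}[\cite{Falk1997,LY,FY,Marco}]\label{lem:multinet}
For every long line $X$, the space $L_X$ is a component, called local. Every component has the form
\[
W=\Bigl\{\sum_{\alpha=1}^k t_\alpha\sum_{i\in S_\alpha}m_ie_i:\ \sum_\alpha t_\alpha=0\Bigr\},\qquad k\geq3,
\]
where the weights $m_i$ are positive and the sets $S_\alpha$ are disjoint, nonempty and of equal weight. Every line either meets at most one $S_\alpha$, or meets all of them in sets of equal weight.
\end{lemma}

The sets $S_\alpha$ are the \emph{colours} of $W$, their union is its \emph{support}, and the lines meeting all colours are its \emph{base lines}. Note that $x_i|_W=m_it_\alpha$ for $i\in S_\alpha$.

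\begin{lemma}\label{lem:base}
Let $W$ be a component with support $S$.
\begin{enumerate}
\item[(i)] If $X$ is a base line, $\pi_X$ maps $\Lambda^2W$ injectively into $\Lambda^2L_{X\cap S}$. If $X$ is any other line, $\pi_X(\Lambda^2W)=0$, and the $x_i|_W$ with $i\in X$ are nonnegative multiples of a single $t_\alpha$.
\item[(ii)] Suppose that $W$ is nonlocal. Then $W$ contains no root, and each point of $S$ lies on at least two base lines. For any point $i$, the base lines missing $i$ connect $S-i$. For any collinear set $Y$, the set $S\setminus Y$ is nonempty and the base lines connect it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), which is essentially \cite[Lemma 2.8]{LWL}, holds because the projection $W\to\C^X$ is injective for a base line and has rank at most one otherwise.

For (ii), a base line containing a whole colour would contain $S$, forcing $W$ to be local. The base lines through a point of $S$ cover every other colour, so there are at least two of them. Consequently each colour has at least two points, and $W$ contains no root. Likewise $S\setminus Y$ meets at least two colours, and points of different colours lie on a base line. Finally, choose a base line missing $i$, and three points of different colours on it. Any other $p\in S-i$ has the colour of at most one of them, and at most one of them lies on $pi$. So $p$ is joined to one of the three by a base line missing $i$.
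\end{proof}

\begin{lemma}\label{lem:test}
Let $P$ be a parallel class of a loopless matroid $\mathcal Q$, and let $C$ be a circuit that does not span $P$. If $\iota_c\partial e_C\in\iota_{x_P}J(\mathcal Q)$, then the function $c$ is constant on $C$.
\end{lemma}

\begin{proof}
Map the exterior algebra to $\OS(\mathcal Q/P)$ by sending $e_p$ to $0$ for $p\in P$. For dependent $S$, the element $\iota_{x_P}\partial e_S=\pm\partial e_{S\cap P}\wedge\partial e_{S\setminus P}$ maps to zero. We may assume that $c(p_0)=0$ for some $p_0\in C$. Then
\[
-e_{p_0}\wedge\iota_c\partial e_C=\iota_ce_C=\sum_{p\in C-p_0}\pm c(p)e_{C-p}
\]
maps to zero. Since $C$ is a circuit of $\mathcal Q/P$, these monomials are linearly independent in $\OS(\mathcal Q/P)$.
\end{proof}

For $a\in V^*$, put $P(a)=\iota_aJ_2$. If $a$ is a nonzero multiple of $x_F$, then $P(a)$ is the sum of the spaces $L_{X\cap F}+L_{X\setminus F}$ over the lines $X$ meeting both $F$ and its complement. Hence $P(a)=\bigoplus L_Q$ for a partition of $E$ into sets $Q$, which we call the \emph{classes} of $a$. There are $|E|-\dim P(a)$ of them. The classes of $x_i$ are $\{i\}$ and the sets $X-i$ with $i\in X$. Their number is $1+\deg i$, where $\deg i$ counts all lines through $i$.

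We say that $a$ and $b$ \emph{commute} if $\iota_a\iota_bJ_2=0$. Equivalently, $b$ vanishes on $P(a)$. This happens exactly when $a$ and $b$ are linearly dependent on every local component, and they are then dependent on every component.

From now on $(\M,\N)$ is an \emph{identified pair}: two simple matroids of rank at least three, with $V=V'$ and $J=J'$. Each $x'_j$ is then also a function on $E$ modulo constants. The following lemma is the key to both theorems.

\begin{lemma}\label{lem:two}
Suppose that $\N$ satisfies {\rm(T1)}, and let $a=x'_j$. Every $c\in V^*$ with $\iota_c(J\cap\Lambda\ker a)\subseteq\iota_aJ$ is a multiple of $a$. Moreover, $a$ takes exactly two values on $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:test}, $c$ is constant on each circuit of $\N$ not spanning $j$, hence on $E'-j$. This proves the first claim.

Represent $a$ by a function on $E$, and let $a^2$ be its pointwise square. Let $D$ be the derivation of $\mathcal E$ with $De_i=a(i)e_i$. Checking on generators gives $\partial D-D\partial=\iota_a$ and $\iota_aD-D\iota_a=\iota_{a^2}$. Therefore
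\begin{equation}\label{eq:square}
\iota_{a^2}\partial\eta=\iota_a\partial D\eta-D\iota_a\partial\eta\qquad(\eta\in\mathcal E).
\end{equation}
Since $D$ preserves the span of the dependent monomials, the first claim applies to $c=a^2$. Thus $a^2$ is a linear combination of $a$ and $1$.
\end{proof}

\begin{lemma}\label{lem:K}
Suppose that $\N$ is tight. For each $j\in E'$, there is a unique class $K_j\subseteq E$ of $x'_j$ such that $x'_j=\gamma_jx_{K_j}$ for a scalar $\gamma_j$. Moreover:
\begin{enumerate}
\item[(i)] $K_j$ is a single point or is not collinear.
\item[(ii)] Every $r\in K_j$ has $\deg r\geq\deg j$. If equality holds, we call $r$ a \emph{pivot} of $j$. In that case no line through $r$ lies in $K_j$, and the other classes are the sets $X\setminus K_j$ with $r\in X$. In particular, a line that meets $K_j$ and misses a pivot has at most one point outside $K_j$.
\item[(iii)] If $L_S=L'_{S'}$, the set $S'$ contains a line of $\N$, and $S$ meets $K_j$, then $j\in S'$.
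\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, $x'_j$ is proportional to some $a=x_F$. On
\[
\ker a=L_F\oplus L_{E\setminus F}=L'_{E'-j},
\]
the derivation $D$ is the projection onto $L_F$. By \eqref{eq:square}, it preserves $\iota_aJ=J(\N/j)$. Let $\Omega$ be the dual space of $\ker a/P(a)$. It is spanned by the $x'_Y$, for lines $Y\ni j$, subject only to $\sum x'_Y=0$. Also $\Omega=\Omega_1\oplus\Omega_2$, where the summands are represented by functions constant on classes and supported in $F$ and $E\setminus F$, respectively. Checking on each line of $\M$ shows that the functions of the first kind commute with those of the second.

Fix $Y\ni j$ and put $c=x'_Y\circ D\in\Omega$. This is a function on $E'-j$, constant on $Z-j$ for every line $Z\ni j$. If $C$ is a circuit of $\N/j$ not spanning $Y-j$, then $\iota_c\partial e'_C=\iota_{x'_Y}D\partial e'_C$, so $c$ is constant on $C$ by Lemma~\ref{lem:test}. If $Z$ is a long line of $\N$ missing $j$, then $\Omega$ restricts onto $(L'_Z)^*$, which has dimension at least two. By commutation, $\Omega_1$ or $\Omega_2$ vanishes on $L'_Z$. So $c$ agrees there with $0$ or $x'_Y$, and is constant on $Z\setminus Y$.

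By (T2), $c$ is a multiple of $x'_Y$. As this holds for every $Y$, the operator $D$ acts on $\Omega$ as a scalar. Hence $\Omega_1$ or $\Omega_2$ is zero, which means that $F$ or $E\setminus F$ is a class. Only one of them is, since there are $1+\deg j\geq3$ classes. Call it $K=K_j$.

(i) Suppose that $K$ is collinear, and let $r\in K$. We check that $c=x_r$ satisfies the hypothesis of Lemma~\ref{lem:two}, which gives $K=\{r\}$. Let $\omega\in J\cap\Lambda\ker a$. The terms of $\omega$ having at least two factors in $L_K$ belong to $J$, and $\iota_{x_r}$ maps them into the ideal of $\Lambda\ker a$ generated by $L_K$, which lies in $\iota_aJ$. After removing these terms,
\[
\iota_{x_r}\omega\in J(\M/r)\cap\Lambda L_{E\setminus K}.
\]
This space is spanned by elements $\partial e_S=\pm\iota_{x_K}\partial e_{S\cup r}$ with $S\cap K=\varnothing$ and $S\cup r$ dependent. So it lies in $\iota_aJ$.

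(ii) There are $\deg j$ classes other than $K$, and each is a union of sets $X\setminus K$ with $r\in X$.

(iii) Otherwise $a$ is constant on $S$, so $L'_{S'}\subseteq L_K\subseteq P(x'_j)$. This is impossible, since the points of a line missing $j$ lie on different lines through $j$.
\end{proof}

A point $y$ of $\M$ is \emph{shared} with a point $y'$ of $\N$ if $x_y$ and $x'_{y'}$ are proportional. A long line $X$ is \emph{shared} with $X'$ if $L_X=L'_{X'}$. If $\N$ is tight, $j$ is shared exactly when $|K_j|=1$, and Lemma~\ref{lem:K}(iii) gives:
\begin{equation}\label{eq:one}
\text{a point on two shared long lines lies in at most one }K_j .
\end{equation}

The formula in the next lemma is a variant of the combinatorial Cremona map of Shaw and Werner \cite{SW}.

\begin{lemma}\label{lem:cremona}
Suppose that $\N$ is tight and that $\M$ satisfies {\rm(T1)}. Suppose that $j\mapsto r(j)\in K_j$ is a bijection $E'\to E$, and that all points of each $K_j-r(j)$ are shared. Identify $j$ with $r(j)$. Let $A$ be the set of points lying in more than one $K_j$, and put $B=E\setminus A$. Then each $y\in A$ lies in $K_b$ for exactly two points $b=s,t$ of $B$, called its \emph{ends}. Up to a scalar, the identification $V=V'$ is
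\begin{equation}\label{eq:cremona}
e_b=e'_b\quad(b\in B),\qquad e_y=e'_s+e'_t-e'_y\quad(y\in A).
\end{equation}
\end{lemma}

\begin{proof}
Each $y\in A$ is shared, so $K_y=\{y\}$. The function $\sum\gamma_jx_{K_j}$ is constant on $E$. Evaluating on $B$, we may rescale so that $\gamma_b=1$ for all $b\in B$. If $y\in A$ lies in $\nu$ sets $K_b$, then $\gamma_y=1-\nu$. Now
\[
x_b=x'_b-\sum_{y\in K_b-b}\gamma_y^{-1}x'_y
\]
takes only two values on $E'$, and $K_b\neq E$. Hence $\gamma_y=-1$ and $\nu=2$. This gives \eqref{eq:cremona}.
\end{proof}

A frame of $\M$ and a frame of $\N$ are \emph{matched} if, for some $c\neq0$,
\begin{equation}\label{eq:match}
e_{b_k}-e_{b_l}=c(e'_{b'_k}-e'_{b'_l}),\qquad e_{y_h}-e_{b_k}=c(e'_{b'_l}-e'_{y'_h})
\end{equation}
whenever $\{h,k,l\}=\{1,2,3\}$. These equations give $e_{y_k}-e_{y_l}=c(u_l-u_k)$ with $u_k=e'_{y'_k}+e'_{b'_k}$. Expanding, we obtain
\begin{equation}\label{eq:five}
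\partial e_{y_1y_2y_3}=c^2\bigl(\partial e'_{y'_1y'_2y'_3}+\partial e'_{y'_1b'_2b'_3}+\partial e'_{b'_1y'_2b'_3}+\partial e'_{b'_1b'_2y'_3}\bigr).
\end{equation}

We call an identified pair \emph{projective} if the points and lines of $\M$ and $\N$ form dual projective spaces, and each $x'_j$ and each $x_i$ is proportional to the indicator function of the corresponding hyperplane.

\begin{lemma}\label{lem:prime}
Suppose that $\M$ and $\N$ are both tight and of rank three. Then either the pair is projective, or every unshared long line of $\M$ is a rim in a pair of matched frames with shared sides and unshared rims.
\end{lemma}

\begin{proof}
By symmetry, Lemma~\ref{lem:K} also gives sets $K'_i\subseteq E'$ for $i\in E$.

\smallskip
\textbf{Step 1.} \emph{If $j$ has an unshared pivot and $y\in K_j$ is shared, then $Y=jy'$ is a shared long line.}

The function $f=x'_Y$ commutes with $x'_j$ and with $x_y$. So it is constant on the classes of $x'_j$, and on $X-y$ for every line $X\ni y$. Normalize it to vanish on $K_j$. Since $x_y$ is not constant on $K_j$, we have $Y\neq\{j,y'\}$. By Lemma~\ref{lem:K}(ii), each long line through $y$ has another point in $K_j$. So $f$ vanishes on all these lines.

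Suppose that $W=L'_Y$ is nonlocal in $\M$, with support $S$. Then $y$ lies in a colour $S_1$, and $f$ vanishes on $S\setminus S_1$. Since $x'_j$ and $x_y$ are independent on $W$, the function $x'_j$ is not constant on $S-y$. By Lemma~\ref{lem:base}(ii), some base line $X$ missing $y$ meets $K_j$ and contains a point $p\in S\setminus K_j$.

As a component of $\N$, the space $L_X$ has $|X|\geq|Y|$ colours, and $y'$ is not in its support. So $Y$ is not one of its base lines. By Lemma~\ref{lem:base}(i), $f$ is a positive multiple of $x'_j$ on $L_X$, and hence $f(p)\neq0$. The class $Q$ of $x'_j$ containing $p$ therefore meets $S$ only in $S_1$. Thus $x_Q|_W$ is a nonzero multiple of $x_y|_W$. But $x_Q$ commutes with $x'_j$, a contradiction.

\smallskip
\textbf{Step 2.} Call $j\in E'$ a \emph{joint} if $K_j$ has exactly one unshared point $r$, and $r$ is a pivot. Define joints of $\M$ symmetrically. \emph{For a joint $j$, the lines $ry$ with $y\in K_j-r$ are shared long lines, $r$ lies in no other $K_m$, and $r$ is a joint with pivot $j$.}

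Let $G=\{j\}\cup\{y':y\in K_j-r\}$. The function $x_r=\gamma_j^{-1}x'_j-\sum_{y\in K_j-r}x_y$ has a representative on $E'$ with support $G$. For $y\in K_j-r$, let $X\ni y$ be the line shared with $Y=jy'$. If $Y\subseteq G$, then $x'_Y$ takes different values at $y$ and $r$, although it is constant on $K_j$. So $Y\not\subseteq G$. Hence $x_r$ is nonzero on $L'_Y=L_X$, and $X=ry$.

Since $K_j$ is not collinear, $r$ lies on two shared long lines, and \eqref{eq:one} applies. Finally, $x_r$ is constant on $G$ by Lemma~\ref{lem:two}, so $e'_{y'}-e'_j\in L_X\cap\ker x_r\subseteq P(x_r)$. Thus $K'_r=G$.

\smallskip
\textbf{Step 3.} \emph{If some unshared point is not a joint, then every line of $\M$ lies in $H_j=E\setminus K_j$ or meets it in exactly one point, for every $j$. The same holds for $H'_i=E'\setminus K'_i$ in $\N$.}

Among the unshared points of $\M$ and $\N$ that are not joints, consider those of largest degree. They form sets $C\subseteq E$ and $C'\subseteq E'$. Let $j\in C'$. If all points of $K_j$ were shared, $x'_j$ would be a combination of $|K_j|$ other $x'_m$. This would force $|K_j|=|E|-1$ and make $j$ shared. So $K_j$ has unshared points. By Step 2 and Lemma~\ref{lem:K}(ii), they lie in $C$ and are pivots. There are at least two, since $j$ is not a joint. The symmetric statements hold for points of $C$.

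Suppose that $y\in K_j$ is shared, and let $X\ni y$ be shared with $Y=jy'$. We claim that every $r\in K_j\cap C$ lies on $X$. If not, $Y\cap K'_r=\varnothing$ by Lemma~\ref{lem:K}(iii). Now $x_r$ does not commute with $x'_j$, being nonconstant on $K_j$. Nor does it commute with $x_y$, since $ry$ is long. Hence $j$ and $y'$ lie in classes of $x_r$, other than $K'_r$, of size at least two. Such a class spans a line through all pivots of $r$, and there are at least two pivots. So this line is $Y$, contradicting $Y\cap K'_r=\varnothing$.

Thus every shared point of $K_j$ is collinear with $K_j\cap C$. By Lemma~\ref{lem:K}(i), there is no such point. So $K_j\subseteq C$ consists of pivots. As they are not collinear, all other classes are singletons, and $H_j$ has the stated property.

It remains to show that $C=E$, and so by symmetry $C'=E'$. For $r\in C$, the function $x_r$ is a combination of the $x'_j$ with $j\in C'$. If a long line $X\ni r$ contained a point $p\notin C$, each such $K_j$ would meet $X$ in $\varnothing$ or $X-p$. Then $x_r$ would be a multiple of $x_p$ on $L_X$, which is false. Since the long lines connect $E$, we get $C=E$.

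\smallskip
\textbf{Step 4.} \emph{In the situation of Step 3, the pair is projective.}

We argue in the manner of Dembowski and Wagner \cite{DW}. The conditions $p\in H_j$ and $j\in H'_p$ are equivalent, since both say that $x_p$ and $x'_j$ commute. Hence, for a line $Y$ of $\N$, each point of $E$ lies in exactly one or in all of the sets $H_m$, $m\in Y$.

Let $p,q,r$ be noncollinear. We claim that some $H_m$ contains $p$ and $q$ but not $r$. Since $e_q-e_r\notin P(x_p)=L'_{K'_p}$, some $H_j$ through $p$ contains exactly one of $q,r$. Assume that it contains $r$. By Step 3, neither of the distinct sets $H'_p,H'_r$ contains the other. So some $H_k$ contains $p$ but not $r$. A point $m\in jk$ with $q\in H_m$ proves the claim.

Now let $Z$ be a line meeting $pr$ and $qr$ in distinct points. Take $H_j\supseteq pq$ missing $r$, and $s\in Z\cap H_j$. If $s\notin pq$, take $H_k\supseteq pq$ missing $s$, and $m\in jk$ with $r\in H_m$. Then $m\neq j$, and $H_m$ contains $p,q,r$, hence $s$. So $s\in H_k$, a contradiction. Thus $Z$ meets $pq$, which is the Veblen--Young axiom. As the long lines connect $E$, the points and lines of $\M$ form a projective space. It has $|E|$ hyperplanes, so the $H_j$ are all of them, and the lines of $\N$ are the pencils.

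\smallskip
\textbf{Step 5.} Suppose now that all unshared points are joints. Then Lemma~\ref{lem:cremona} applies. Let $y\in A$ have ends $s,t$. The lines $ys$ and $yt$ are shared by Step 2. By \eqref{eq:one} they coincide, and $st$ is the only shared line through $y$.

Long lines inside $B$ are shared, by \eqref{eq:cremona}. So an unshared long line $X$ contains some $y\in A$, and it misses the ends $s,t$. By Lemma~\ref{lem:K}(ii), $X$ has at most one point outside $K_s$ and at most one outside $K_t$. Since $K_s\cap K_t\subseteq st$, we get $X=\{y,y_1,y_2\}$ with $y_1\in K_s\setminus K_t$ and $y_2\in K_t\setminus K_s$. Let $y_1$ have ends $s,u$. The same argument for $y_1$ shows that $y_2$ has ends $t,u$. Thus $X$ is the rim of a frame on $s,t,u$ with shared sides, and \eqref{eq:match} holds. By \eqref{eq:five}, $X$ is collinear in $\N$. It spans an unshared line there, which by symmetry has three points.
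\end{proof}

For an identified pair of rank three, a \emph{piece} is a pair $(S,S')$ with $L_S=L'_{S'}$, of one of three kinds:
\begin{enumerate}
\item[(a)] a shared long line;
\item[(b)] the point sets of matched frames with shared sides and unshared rims;
\item[(c)] sets such that $(\M|S,\N|S')$ is projective, and the lines of these restrictions are lines of $\M$ and $\N$.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
In any identified pair of rank three, every long line lies in a piece. An unshared long line is a rim of a piece of kind {\rm(b)} or lies in a piece of kind {\rm(c)}.
\end{lemma}

\begin{proof}
Let $X$ be an unshared long line of $\M$. We construct a tight pair containing it. Let $\mathcal C$ be the smallest set of components that contains $L_X$ and is closed under taking the local components of base lines, both in $\M$ and in $\N$. Each member is local in $\M$ or in $\N$, and we call it unshared if it is not local in both. Let $\mathcal L$ be the set of lines $Z$ of $\M$ with $L_Z\in\mathcal C$, and let $\mathcal W$ be the set of members that are nonlocal in $\M$.

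Each $Z\in\mathcal L$ is a base line of some $W\in\mathcal W$. To see this for unshared $Z$, take $0\neq\omega\in\Lambda^2L_Z$. Since $\omega=\sum_Y\pi'_Y\omega$, some $\pi_Z\pi'_Y\omega$ is nonzero. Then $Z$ is a base line of $W=L'_Y$, and $Y$ is a base line of $L_Z$. So $W$ has $|Y|\geq|Z|$ colours, and its support contains all of $Z$. If $Z$ is shared and entered $\mathcal C$ as a base line in $\N$ of some $L_{Z_1}\neq L_Z$, take $0\neq\omega\in\Lambda^2L_{Z_1}$. In $0=\sum_Y\pi_Z\pi'_Y\omega$ the term $Y=Z'$ is nonzero, so another term is nonzero too.

Form a graph on the unshared members of $\mathcal C$ by joining each $W\in\mathcal W$ to its unshared base lines in $\M$. Work modulo the spaces $\Lambda^2L_Z$ of shared lines. The sums $\sum\Lambda^2W$ over the different connected parts of the graph are independent. Hence each is spanned by the $\Lambda^2L'_Y$ with $L'_Y$ in that part, and each part is closed under taking unshared base lines in $\N$. By minimality of $\mathcal C$, the graph is connected. Together with the last paragraph, this gives:
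\begin{enumerate}
\item[$(*)$] Any two members of $\mathcal W$ are joined by a chain in which consecutive members have a common unshared base line, and their supports have at least three of its points in common.
\end{enumerate}

Let $S$ be the set of points on at least two lines of $\mathcal L$. It contains the supports of the members of $\mathcal W$, hence all unshared lines of $\mathcal L$. Let $\M_0$ be the matroid of rank three on $S$ whose long lines are the sets $Z\cap S$, $Z\in\mathcal L$. By $(*)$ and Lemma~\ref{lem:base}(ii), it satisfies (T1). In particular, the lines of $\mathcal L$ other than any given one connect $S$.

For $W\in\mathcal C$, let $W^\circ$ be the intersection of $W$ with the sum of the other members. We obtain $W^\circ=W$ for $W\in\mathcal W$, and $L_Z^\circ=L_{Z\cap S}$ for $Z\in\mathcal L$. Thus
\[
L_S=\sum_{W\in\mathcal C}W^\circ,\qquad J_2(\M_0)=\sum_{W\in\mathcal C}\Lambda^2W^\circ .
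\]
The right-hand sides do not refer to $\M$. The same construction in $\N$ therefore gives an identified pair $(\M_0,\N_0)$.

We verify (T2) for $\M_0$; the proof for $\N_0$ is the same. Suppose that $Z$ is a line of $\M_0$, that $S\setminus Z=A_1\sqcup A_2$ with both parts nonempty, and that no long line meets both parts. By Lemma~\ref{lem:base}(ii), each member of $\mathcal W$ is supported in exactly one of $A_1\cup Z$ and $A_2\cup Z$. Both cases occur, since each line of $\mathcal L$ is a base line. By $(*)$, $Z$ is an unshared base line of members $W_1$ and $W_2$ supported on the two sides.

Put $V_t=L_{A_t\cup Z}$, so that $V_1\cap V_2=L_Z$. Assign each local component of $\N_0$ to a space $V_t$ containing it, and let $U_t$ be the sum of those assigned to $V_t$. Accordingly write $0\neq\omega\in\Lambda^2L_Z$ as $\omega_1+\omega_2$. Both terms lie in $\Lambda^2V_1\cap\Lambda^2V_2=\Lambda^2L_Z$. Say $\omega_1\ne0$. By Lemma~\ref{lem:base}(i), all base lines of $L_Z$ in $\N_0$ are assigned to $V_1$. Hence $L_Z\subseteq L'_R\subseteq U_1$, where $R$ is the support of $L_Z$ in $\N_0$.

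The space $U_2\cap L'_R$ is spanned by roots of $\N_0$ and lies in $L_Z$, so it is zero. Thus $U_1\cap U_2=0$. Since $J_2(\M_0)\subseteq\Lambda^2U_1\oplus\Lambda^2U_2$, every component of $\M_0$ lies in $U_1$ or $U_2$. The base lines of $W_2$ other than $Z$ meet $A_2$, so their local components lie in $U_2$. These lines connect the support of $W_2$. Hence $U_2\cap L_Z\neq0$, a contradiction.

Now apply Lemma~\ref{lem:prime} to $(\M_0,\N_0)$. A line $Z\in\mathcal L$ is shared exactly when $Z\cap S$ is shared in this pair, because nonlocal components contain no roots. The unshared lines were not shortened. So we obtain a piece of kind (b) or (c), as required.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $(T,T')$ be a piece of kind {\rm(c)}. No two points of $T$ are joined by a chain of other pieces.
\end{lemma}

\begin{proof}
Let $T$ have dimension $d$ and order $q$. We first show that $L_S=L'_{S'}$ is impossible for $S\subsetneq T$ and $S'\subseteq T'$ with $|S|\geq2$. The set $S'$ contains the $2q^{d-1}$ hyperplanes separating two points of $S$. So $|S|=|S'|$ exceeds the size of a hyperplane. The indicator function of a hyperplane outside $S'$ is constant on $S$, so that hyperplane misses $S$. Dually, no hyperplane through a point $p\in T\setminus S$ lies in $S'$. A hyperplane through $p$ and a point of $S$ gives a contradiction.

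Consequently a piece meeting $T$ in two points contains $T$. It is then of kind (c), and the same argument shows that it equals $T$. So a shortest chain of other pieces $(S_t,S'_t)$ joining two points of $T$ would meet $T$ in just those two points. The space $L_T\cap\sum L_{S_t}=L'_{T'}\cap\sum L'_{S'_t}$ would be spanned by a root of $\M$ and also by a root of $\N$, which we have just excluded.
\end{proof}

We also need the hypergraph form of Whitney's 2-isomorphism theorem, due to Vertigan and Whittle.

\begin{lemma}[\cite{VW}]\label{lem:VW}
Let $(Z_t)$ and $(Z'_t)$ be hypergraphs on $E$ and $E'$ with the same index set, and suppose that $E$ and $E'$ are corresponding edges. If $\dim\sum_{t\in I}L_{Z_t}=\dim\sum_{t\in I}L'_{Z'_t}$ for every set $I$ of indices, then twists and a relabelling of the points turn each $Z_t$ into $Z'_t$.
\end{lemma}

Their theorem also allows splitting at a cut vertex and joining two connected components. Neither operation is available when the whole vertex set is an edge.

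\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:main}}]
\textbf{Sufficiency.} For the twist of $A$ at $u,v$, the linear map $e_a\mapsto e_u+e_v-e_a$ $(a\in A)$, fixing the other generators, carries the space $L_Z$ of each edge to that of the twisted edge. A twist equivalence therefore gives an isomorphism $V\to V'$ that matches the spaces of corresponding edges. On each frame it satisfies \eqref{eq:match}, since the roots around a triangle sum to zero. By \eqref{eq:five}, it carries $J_2$ into $J'_2$, and by symmetry onto $J'_2$.

Let $T$ be an isolated plane with dual $T^*$. Then $L_T$ has a complement containing the local components of all long lines not in $T$. So it suffices to treat $T$ alone. The incidence matrix is nonsingular, and $e_p\mapsto\sum_{X\ni p}e_X$ gives an isomorphism $L_T\to L_{T^*}$. Let $W$ be the image of $L_X$, and project it to the coordinates indexed by the pencil of lines through a point $z$. For $z\in X$ the projection has rank one, and for $z\notin X$ its image has coordinate sum zero. Hence $\Lambda^2W\subseteq J_2(T^*)$. The two spaces $J_2$ have equal dimension, so they correspond. Now apply Lemma~\ref{lem:linear}.

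\smallskip
\textbf{Necessity.} By Lemma~\ref{lem:linear}, we may take $(\M,\N)$ to be an identified pair. Suppose that $(T,T')$ is a piece of kind (c). By Lemmas~\ref{lem:pieces} and \ref{lem:isolated}, $V=L_T\oplus V_0$, where $V_0$ contains the local components of all long lines of $\M$ and $\N$ not in $T$ or $T'$.

If $T$ is a plane, it is isolated, and we dualize it. Finite projective spaces of higher dimension are self-dual. In either case we may now choose an isomorphism $\M|T\to\N|T'$. Use it to redefine the identification on $L_T$, keeping the old one on $V_0$. This gives an identified pair with fewer unshared lines. We may therefore assume that there is no piece of kind (c).

Let $\Phi$ and $\Phi'$ consist of all matched frames with shared sides and unshared rims. By Lemma~\ref{lem:pieces}, applied to both matroids, the long lines that are not rims are exactly the shared ones. By \eqref{eq:match}, the edges of $H(\M,\Phi)$ and $H(\N,\Phi')$ correspond in the required way, and corresponding edges have equal spaces. Add the edges $E$ and $E'$, and apply Lemma~\ref{lem:VW}.
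\end{proof}

\begin{remark}
Duality cannot be omitted, since there are projective planes that are not self-dual. Neither can frames. Start with one frame and, for $k=1,2$, add four points and the long lines
\[
\{b_3,p_k,q_k,s_k\},\qquad\{b_{3-k},q_k,r_k\},\qquad\{y_k,p_k,r_k\}.
\]
Erasing the rim, twisting along all three sides and restoring the rim interchanges $b_3$ and $b_{3-k}$ in these lines. The two four-point lines met before and are now disjoint. On the other hand, in any twist of the hypergraph of all long lines, $A$ or $B$ lies in $\{s_1,s_2\}$. Such a twist preserves the isomorphism type.
\end{remark}

\begin{corollary}\label{cor:Z}
Let $\M$ and $\N$ be simple of rank three, with $\M$ realizable over some field. If their Orlik--Solomon algebras are isomorphic over $\C$, they are isomorphic over $\mathbb Z$.
\end{corollary}

\begin{proof}
The maps given by twists are integral, with $c=\pm1$ in \eqref{eq:five}. The projective planes in $\M$ are Desarguesian, hence self-dual. Dualizing such a plane $T$ only relabels it, so it is realized by a permutation on $L_T$ and the identity on an integral complement spanned by roots.
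\end{proof}

\begin{corollary}
Let $G$ and $G'$ be the fundamental groups of the complements of two central complex arrangements of rank at least three, and let $\M$ and $\N$ be the truncations of their matroids. Then $G$ and $G'$ have isomorphic rational Malcev completions if and only if $\M$ and $\N$ are twist equivalent. If $G\cong G'$ and $\N$ is tight, then $\M\cong\N$.
\end{corollary}

\begin{proof}
The Malcev completion determines, and is determined by, the space $H^1$ of the complement together with the kernel $J_2$ of the cup product, over $\mathbb Q$ \cite{Kohno}. An isomorphism of these data restricts to $\sum L_X\to\sum L'_Y$, summed over long lines, and this extends to $V\to V'$. No finite projective plane is realizable over $\C$. Now use Theorem~\ref{thm:main} and Corollary~\ref{cor:Z}, and Theorem~\ref{thm:tight} for the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}

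\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:tight}}]
The matroids have the same rank, and we regard them as an identified pair. Their truncations also form an identified pair, and all pieces below refer to it.

We first show that $\M$ satisfies (T1). Suppose that $E-i=A_1\sqcup A_2$ with both parts nonempty, and that every circuit meeting both parts spans $i$. For $t\in\C^\times$, define $g_t(e_p)=e_i+t(e_p-e_i)$ for $p\in A_1$, fixing the other generators. If a circuit $C$ does not span $i$, then $g_t$ preserves $L_C$. If it does, then $g_t$ preserves $\Lambda^{|C|-1}L_{C\cup i}$, which contains $\partial e_C$ and lies in $J$. So $g_t$ preserves $J=J'$.

By Lemma~\ref{lem:two}, applied to $\N$ and itself, $x'_j\circ g_t$ lies on one of finitely many lines in $V^*$. By continuity it is proportional to $x'_j$, for every $j$. So $g_t$ is scalar on $V$, which is false for $t\neq1$. Thus $\M$ satisfies (T1), and each $x_i$ takes two values on $E'$.

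\smallskip
\textbf{Case 1.} There is a piece $(T,T')$ of kind (c), of dimension $d$ and order $q$.

For $j\in T'$, the set $K_j\cap T$ is the hyperplane $H_j$ or its complement. By Lemmas~\ref{lem:pieces} and \ref{lem:isolated}, distinct points of $H_j$ lie in different classes of $x'_j$. So $K_j\cap T=T\setminus H_j$. Each point of $T$ lies in several of these sets. By Lemmas~\ref{lem:K}(iii) and \ref{lem:isolated}, no other piece meets $T$, and hence $K_j=T\setminus H_j$.

The $\gamma_j$ with $j\in T'$ are equal, because both $\sum_{T'}x'_j$ and $\sum_{T'}x_{K_j}$ vanish on $L_T$. For $r\in T$, counting hyperplanes gives
\[
q^{d}x_r=\sum_{j\in T',\ r\notin H_j}x_{K_j}-(q-1)\sum_{j\in T',\ r\in H_j}x_{K_j}.
\]
Since $x_r$ takes only two values on $E'$, we have $T'=E'$ and $T=E$. If $d=2$, the matroids are dual projective planes.

Let $d\geq3$ and $r\notin H_j$. The simplification of $\M/r$ is $(\M/r)|H_j$. As in Lemma~\ref{lem:K}(i), the ideal $\iota_{x'_j}J=J(\N/j)$ contains $L_{K_j}$ and $J((\M/r)|H_j)$. So $\dim\OS(\N/j)\leq\dim\OS(\M/r)$, and by symmetry equality holds. Therefore
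\[
J((\M/r)|H_j)=\iota_{x'_j}J\cap\Lambda L_{H_j},
\]
and the matroid $(\M/r)|H_j$ does not depend on $r\notin H_j$.

Suppose that $\M$ has a nonspanning circuit that is independent in the projective space. Take a smallest one, $C$, with projective span $G$. Choose $r\in C$, a point $s$ not spanned by $C$ in $\M$, and $H_j$ missing both. Then $G\cap H_j$ has rank $|C|-2$ in $\M/r$ and rank $|C|-1$ in $\M/s$, a contradiction. So $\M$ is obtained by truncating $PG(d,q)$ to the common rank. The same holds for $\N$, and $\M\cong\N$.

\smallskip
\textbf{Case 2.} There is no piece of kind (c).

Every long line is now shared or a rim. For a piece $(S,S')$ of kind (b), equations \eqref{eq:match} and Lemma~\ref{lem:K}(iii) give
\begin{equation}\label{eq:trace}
K_{y'_h}\cap S=\{y_h\},\qquad K_{b'_h}\cap S=\{b_h,y_k,y_l\},
\end{equation}
and no other $K_j$ meets $S$. In particular, $b_h$ lies in exactly one $K_j$.

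We claim that the constant function $\sum\gamma_jx_{K_j}$ is nonzero. Otherwise each point of each $K_j$ lies in at least two of these sets. Then there are no rims, and by \eqref{eq:one} each such point lies on at most one long line. So every class $K_j$ is collinear, hence a singleton. Distinct $K_j$ are then disjoint, a contradiction.

It follows that the $x_{K_j}$ form a basis of the functions on $E$. Expanding their determinant gives a bijection $j\mapsto r(j)\in K_j$. The sum of the degrees of the points is the sum of the sizes of the lines, which is the same for $\M$ and $\N$ by \cite[Lemma 2.11]{LWL}. By Lemma~\ref{lem:K}(ii), every $r(j)$ is a pivot.

Let $y\in K_j-r(j)$, say $y=r(m)$. We claim that $K_m=\{y\}$. Otherwise $K_m$ is not collinear, so two long lines through its pivot $y$ contain further points of $K_m$. By \eqref{eq:one}, one of them is a rim. Then \eqref{eq:trace} gives $m=b'_h$ for some $h$, which forces $r(m)=b_h\neq y$. This proves the claim.

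Thus Lemma~\ref{lem:cremona} applies. Let $y\in A$ have ends $s,t$. The lines $ys$ and $yt$ are long. They are not rims, since points of rims lie in $A$ by \eqref{eq:trace}. So they are shared, and they coincide by \eqref{eq:one}. By Lemma~\ref{lem:K}(iii), $\{y,s,t\}$ is collinear in $\N$ too.

Let $\kappa$ be the involution $e_b\mapsto e_b$, $e_y\mapsto e_s+e_t-e_y$. We finish by proving the following by induction on $|A|$. \emph{Two loopless matroids $\M,\N$ on $A\sqcup B$ are equal if $\kappa J(\M)=J(\N)$ and, in both, each set $\{y,s,t\}$ is a circuit or lies in a parallel class.} This is clear for $A=\varnothing$.

Suppose that $z,w$ are parallel in $\M$ but not in $\N$. The vector $\kappa(e_z-e_w)$ has sum zero on each parallel class of $\N$. If $z\in A$, it follows that $z$ is parallel in $\N$ to one of its ends, hence to both. So in every case $\kappa e_z\equiv e_z$ modulo $J_1(\N)$, and similarly for $w$. Then $e_z-e_w\in J_1(\N)$, a contradiction. By symmetry, the parallel classes agree.

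Take $y\in A$. Since $x_y\circ\kappa=-x_y$, induction gives $\M\backslash y=\N\backslash y$. If $y$ is parallel to another element, we are done. Otherwise the contractions by $y$ are loopless and satisfy the hypothesis. So $\M/y=\N/y$, and $\M=\N$.
\end{proof}

\begin{corollary}
The following simple matroids are determined by their Orlik--Solomon algebras among all simple matroids:
\begin{enumerate}
\item[(i)] those of rank at least three without two-point lines, other than projective planes;
\item[(ii)] vertically $4$-connected binary matroids of rank at least four.
\end{enumerate}
\end{corollary}

\begin{proof}
Tightness is immediate in (i). In (ii), the matroid and the simplifications of its single-element contractions are $3$-connected. So it suffices to prove (T1) for a $3$-connected binary matroid $\mathcal Q$ of rank at least three.

The circuits of $\mathcal Q$ not spanning $i$ form a linear subclass $\mathcal B$ of the circuits of the connected matroid $\mathcal Q/i$. By Tutte's path theorem \cite{Tutte}, any two circuits outside $\mathcal B$ are joined by a sequence of such circuits in which consecutive terms form an intersecting modular pair. As $\mathcal Q$ is binary, the symmetric difference of such a pair lies in $\mathcal B$. Every cycle of $\mathcal Q\backslash i$ is a disjoint union of circuits of $\mathcal Q/i$, an even number of them outside $\mathcal B$. Hence $\mathcal B$ spans the cycle space of the connected matroid $\mathcal Q\backslash i$, and so connects its ground set.
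\end{proof}

\section{Conclusion}

In rank three, twists, with or without frames, and duality of projective planes account for all coincidences between Orlik--Solomon algebras. This classifies the cohomology rings of complex line arrangement complements, and the Malcev completions of arrangement groups in every dimension. In higher rank, the algebra determines every tight matroid. Problem~\ref{prob} remains open for matroids of rank at least four that are not tight.

\end{document}
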